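\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Distributed Random Reshuffling with Linear Speedup and Sharp Network Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random reshuffling (RR) on a network of $n$ agents that hold $m$ smooth functions each. For gradient tracking and exact diffusion with RR, Huang, Zhou and Pu gave the rate $O(1/[(1-\lambda)^{1/3}m^{1/3}T^{2/3}])$ after $T$ epochs, where $1-\lambda$ is the spectral gap. We show that gradient tracking, with the tracker kept from one epoch to the next, attains $O(R^{1/3}/(mT)^{2/3})$ for nonconvex objectives and $O(R/(mT)^2)$ under the Polyak-{\L}ojasiewicz (PL) condition. Here $R$ is the largest expected number of returns to its starting point, within $m$ steps, of the random walk defined by the mixing matrix. Since $R\le\min\{m,\,m/n+\lambda/(1-\lambda)\}$, the leading terms are bounded independently of the spectral gap. For large $m$ they become $O(1/[(nm)^{1/3}T^{2/3}])$ and $O(1/(nmT^2))$, which is a linear speedup in $n$. We prove a matching nonconvex lower bound for every lazy mixing matrix and every constant stepsize. The two original algorithms, which restart at each epoch, are shown to attain linear speedup for large $m$ as well.
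\end{abstract}

\section{Introduction}

We consider $n$ agents that communicate over a connected graph in order to solve
\begin{equation}\label{eq:P}
\min_{x\in\R^p} f(x)=\frac1n\sum_{i=1}^n f_i(x),\qquad f_i(x)=\frac1m\sum_{\ell=1}^m f_{i,\ell}(x),
\end{equation}
where only agent $i$ has access to $f_{i,1},\dots,f_{i,m}$. Under random reshuffling (RR), each agent draws a fresh permutation of its functions in every epoch and uses one of them per step.

The known guarantees for such methods have a common shape. After $T$ epochs, their leading terms are
\begin{equation}\label{eq:shape}
\frac{\Theta^{1/3}}{(mT)^{2/3}}\quad\text{(squared gradient norm, nonconvex case)},\qquad
\frac{\Theta}{(mT)^2}\quad\text{(function value, PL case)}.
\end{equation}
A single machine with $m$ functions has $\Theta=m$ \cite{MKR,Nguyen}. The best guarantee over networks that we are aware of is due to Huang, Zhou and Pu \cite{HZP}. They introduced Gradient Tracking with Random Reshuffling (GT-RR) and Exact Diffusion with Random Reshuffling (ED-RR), and stated $\Theta=m/(1-\lambda)$ for both. This bound does not improve when agents are added. On a ring it deteriorates like $n^2$.

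This paper identifies the correct value of $\Theta$ for gradient tracking. With $W$ the mixing matrix, it is
\begin{equation}\label{eq:R}
R:=\max_{i}R_i,\qquad R_i:=\sum_{r=1}^m (W^r)_{ii}.
\end{equation}
The number $R_i$ is the expected number of returns to $i$, during one epoch, of a random walk started at $i$. It never exceeds $m$, and it approaches $m/n$ when the walk mixes well within an epoch. The reason is that the sampling errors of an agent sum to zero over each epoch. A slowly mixing mode of $W$ can therefore accumulate noise for only about $m$ steps, however small its spectral gap is.

\subsection{Related Works}

The single-machine rates come from \cite{MKR,Nguyen}, with lower bounds for strongly convex problems in \cite{RGP,CLY}. Recent refinements assume convexity \cite{Liu} or strong convexity and a Lipschitz Hessian \cite{Li}, and concern one machine. With a central server, Yun, Rajput and Sra \cite{YRS} proved $\Theta=m/n$ under the PL condition, up to logarithms and for uniformly bounded sampling errors, together with lower bounds. Over networks, the D-RR method of \cite{DRR} preceded GT-RR and ED-RR.

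For sampling with replacement, gradient tracking and exact diffusion are analyzed in \cite{PN,KLS,AY}. In that setting, Vogels, Hendrikx and Jaggi \cite{VHJ} and Takezawa, Koloskova and Stich \cite{TKS} showed that decentralized SGD depends on the whole spectrum of $W$. Alghunaim, Cai and Sayed \cite{ACS} did so for gradient tracking on strongly convex problems. The sum over modes in these works is not cut off at an epoch length, since the noise there does not cancel.

We borrow several tools. Writing the disagreement as an explicit convolution of past gradients follows \cite{ACS}; see also \cite{KLS}. Freezing gradients at the start of an epoch is from \cite{MKR,DRR,HZP}. Using independence across agents to gain a factor $n$ is from \cite{YRS}. The piecewise quadratic function in our lower bound goes back to \cite{RGP}.

Methods that compute full gradients or use variance reduction, such as \cite{DEAREST}, have a better dependence on $T$. Our comparisons concern plain reshuffling methods, which use one component gradient per step and no gradient table.

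\subsection{Main Contribution}

Firstly, we analyze GT-RR$^+$, which is GT-RR without the restart of the tracker. It attains \eqref{eq:shape} with $\Theta=R$ for all $m$ and $n$ (Theorems \ref{thm:ncvx} and \ref{thm:PL}). The assumptions on the functions are those of \cite{HZP}; in particular, neither the variance nor the heterogeneity has to be bounded. The ratio of $m/(1-\lambda)$ to $R$ is at least $1/(1-\lambda)$, and it is of order $n/(1-\lambda)$ for large $m$.

Secondly, we show that $R$ cannot be replaced by a quantity of smaller order in the nonconvex rate (Theorem \ref{thm:lower}). The lower bound holds for each given lazy mixing matrix.

Thirdly, we treat GT-RR and ED-RR exactly as defined in \cite{HZP}, and prove linear speedup for both when $m$ is large. Their restarts cause an additional error when the local functions differ. This error cannot be ignored: for $m=1$, the bound stated in \cite{HZP} does not hold (Proposition \ref{prop:restart}). Table \ref{tab} collects the results.

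\begin{table}[htbp]
\centering
\begin{tabular}{ll}
\toprule
Method & $\Theta$ in \eqref{eq:shape}, with $\delta=1-\lambda$\\
\midrule
Single machine \cite{MKR,Nguyen} & $m$\\
Central server \cite{YRS} & $m/n$ (PL case, up to logarithms)\\
D-RR & $m/\delta^2$ (nonconvex \cite{HZP}), $m/\delta^3$ (strongly convex \cite{DRR})\\
GT-RR and ED-RR, as stated in \cite{HZP} & $m/\delta$\\
\midrule
ED-RR (this work) & $m/n+1/\delta+1/(m\delta^2)$\\
GT-RR (this work) & $R+1/[\delta^2(1+m\delta)]$\\
GT-RR$^+$ (this work) & $R\le\min\{m,\ m/n+\lambda/\delta\}$\\
Lower bound for GT-RR and GT-RR$^+$ (this work) & $R$ (nonconvex case)\\
\bottomrule
\end{tabular}
\caption{Dependence of the leading term on the network and the sample size.}
\label{tab}
\end{table}

\subsection{Notation and Assumptions}

Steps are numbered consecutively. Epoch $t$ consists of the steps $I_t=\{tm,\dots,tm+m-1\}$, and we write $k=tm+\ell$ for $k\in I_t$. Bold letters are $n\times p$ matrices with one row per agent; thus $\x^k$ has rows $x_i^k$. The average iterate at the start of epoch $t$ is $z_t=\frac1n\sum_ix_i^{tm}$. We set $\hat{\x}=(I-\one\one^\top/n)\x$, and $e_i$ is the $i$th unit vector. The norm $\|\cdot\|$ is Euclidean or Frobenius, and $\|\x\|_*^2:=\frac1n\E\|\x\|^2$. The relation $X\lesssim Y$ means $X\le CY$ for an absolute constant $C$. The initial point $\x^0$ is deterministic.

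\begin{assumption}\label{as:W}
The matrix $W=[w_{ij}]$ is nonnegative, symmetric, stochastic and positive semidefinite, and $w_{ij}=0$ unless $i=j$ or $i,j$ are neighbors. The spectral norm $\lambda$ of $W-\one\one^\top/n$ is less than one.
\end{assumption}

Semidefiniteness is obtained by replacing $W$ with $(I+W)/2$. This needs no extra communication and at worst halves the gap. A modification of this kind is also made in \cite{HZP} to state the simplified rates. We put
\[
\delta:=1-\lambda,\qquad \tau:=m+1/\delta .
\]

\begin{assumption}\label{as:f}
Every $f_{i,\ell}$ has an $L$-Lipschitz gradient and a finite infimum $f_{i,\ell}^*$.
\end{assumption}

Let $f^*=\inf f$, $\Delta=f(z_0)-f^*$ and $\sigma_f^*=f^*-\frac1{mn}\sum_{i,\ell}f_{i,\ell}^*$. The next assumption is used only where it is mentioned.

\begin{assumption}\label{as:PL}
For some $\mu\in(0,L]$ and all $x$, $\|\nabla f(x)\|^2\ge2\mu(f(x)-f^*)$.
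\end{assumption}

\subsection{Organization}

Section \ref{sec:alg} describes the algorithms and a common representation for them. Section \ref{sec:pre} contains the preliminary estimates, and Section \ref{sec:main} the upper and lower bounds. Section \ref{sec:ex} gives examples, and Section \ref{sec:con} concludes. The longer proofs are in the appendix.

\section{Three Distributed Random Reshuffling Algorithms}\label{sec:alg}

\subsection{Algorithms}

In epoch $t$, agent $i$ draws a uniform permutation $(\pi^i_{t,0},\dots,\pi^i_{t,m-1})$ of $\{1,\dots,m\}$, independently across agents and epochs. For $k=tm+\ell$, the $i$th row of $\g^k$ is $\nabla f_{i,\pi^i_{t,\ell}}(x_i^k)$. The stepsize in epoch $t$ is $\alpha_t>0$, and $(\alpha_t)$ is always nonincreasing. We write $\alpha_{(k)}=\alpha_t$ for $k\in I_t$, and $\eta_t=m\alpha_t$.

\emph{GT-RR$^+$} starts from $\y^0=\g^0$ and performs, for all $k\ge0$,
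\begin{equation}\label{eq:GT}
\x^{k+1}=W(\x^k-\alpha_{(k)}\y^k),\qquad \y^{k+1}=W\y^k+\g^{k+1}-\g^k .
\end{equation}
This is the usual tracking recursion \cite{PN} fed with reshuffled gradients.

\emph{GT-RR} \cite[Algorithm 1]{HZP} is the same, except that the tracker is restarted as $\y^{tm}=\g^{tm}$ in every epoch. The two methods have the same cost up to one exchange per epoch.

\emph{ED-RR} \cite[Algorithm 2]{HZP} performs, for $k\in I_t$,
\begin{equation}\label{eq:ED}
\x^{k+1}=\begin{cases}W(\x^k-\alpha_t\g^k),&k=tm,\\
W\big(2\x^k-\x^{k-1}-\alpha_t(\g^k-\g^{k-1})\big),&k>tm.\end{cases}
\end{equation}
Induction shows that the row averages satisfy, for all three methods,
\begin{equation}\label{eq:avg}
\bar x^{k+1}=\bar x^k-\alpha_{(k)}\bar g^k .
\end{equation}

\subsection{A Unified Form for Analysis}

If the gradients are regarded as inputs, each method is a linear system that is diagonal in the eigenbasis of $W$.

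\begin{lemma}\label{lem:form}
Let Assumption \ref{as:W} hold. For each method there are deterministic functions $A_k$ and $K_{k,j}$ on the spectrum of $W$ such that, for $k=tm+\ell$,
\begin{equation}\label{eq:form}
\x^k-\one z_t^\top=A_k(W)\x^0-\sum_{j<k}K_{k,j}(W)\g^j .
\end{equation}
At the eigenvalue $1$ we have $A_k=0$, while $K_{k,j}=\alpha_t$ for $j\in I_t$ and $K_{k,j}=0$ for $j<tm$. At an eigenvalue $\nu\le\lambda$ the following holds.
\begin{itemize}
\item[(i)] For GT-RR$^+$ and GT-RR, $A_k=\nu^k$ and
\[
K_{k,j}=\alpha_{(j)}\nu^{k-j}-(1-\nu)\nu^{k-j-1}\beta_{k,j},\qquad \beta_{k,j}=\sum_{j<l<k}\alpha_{(l)} .
\]
For GT-RR, the last sum is restricted to those $l$ in the same epoch as $j$.
\item[(ii)] For ED-RR, let $\omega=\nu+\mathrm{i}\sqrt{\nu(1-\nu)}$ and $\varphi_r=\operatorname{Re}\omega^r$. Then $A_k=\varphi_\ell\varphi_m^t$. Moreover, $K_{k,j}=\alpha_t\varphi_{k-j}$ for $j\in I_t$, and $K_{k,j}=\alpha_s\varphi_\ell\varphi_m^{t-s-1}\varphi_{(s+1)m-j}$ for $j\in I_s$ with $s<t$.
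\end{itemize}
In all cases,
\begin{equation}\label{eq:Kbound}
|A_k(\nu)|\le\nu^{k/2},\qquad |K_{k,j}(\nu)|\le\alpha_{(j)}\nu^{(k-j)/2}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{app:form}.
\end{proof}

For $j\in I_s$ we split $\g^j=\h_s+\boldsymbol\xi^j+\mathbf r^j$. The $i$th rows of $\h_s$ and $\boldsymbol\xi^j$ are
\[
\nabla f_i(z_s)\qquad\text{and}\qquad \nabla f_{i,\pi^i_{s,j-sm}}(z_s)-\nabla f_i(z_s).
\]
Hence $\sum_{j\in I_s}\boldsymbol\xi^j=0$ and $\|\mathbf r^j\|\le L\|\x^j-\one z_s^\top\|$. Equation \eqref{eq:form} becomes
\begin{equation}\label{eq:split}
\x^k-\one z_t^\top=A_k(W)\x^0-\mathbf N^k-\mathbf C^k-\mathbf D^k,
\end{equation}
where the noise, heterogeneity and drift terms are
\[
\mathbf N^k=\sum_{j<k}K_{k,j}(W)\boldsymbol\xi^j,\qquad
\mathbf C^k=\sum_{s\le t}\ \sum_{j\in I_s,\,j<k}K_{k,j}(W)\hat\h_s,\qquad
\mathbf D^k=\ell\alpha_t\one\nabla f(z_t)^\top+\sum_{j<k}K_{k,j}(W)\mathbf r^j .
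\]

\section{Preliminary Analysis}\label{sec:pre}

We bound the terms of \eqref{eq:split} in Lemmas \ref{lem:noise}--\ref{lem:het}, combine them in Lemma \ref{lem:sum}, and state a descent inequality in Lemma \ref{lem:descent}. Throughout this section, Assumptions \ref{as:W} and \ref{as:f} hold and
\[
\epsilon:=\alpha_0L\tau\le1 .
\]

The sampling variance and the heterogeneity are
\[
S(x)=\frac1{mn}\sum_{i,\ell}\|\nabla f_{i,\ell}(x)-\nabla f_i(x)\|^2,\qquad
H(x)=\frac1n\sum_i\|\nabla f_i(x)-\nabla f(x)\|^2 .
\]
They affect each method through the weights
\begin{equation}\label{eq:PQ}
(P,Q)=\begin{cases}
(R,\ 0)&\text{for GT-RR}^+,\\
\big(R,\ 1/[\delta^2(1+m\delta)]\big)&\text{for GT-RR},\\
\big(m/n+1/\delta,\ 1/(m\delta^2)\big)&\text{for ED-RR}.
\end{cases}
\end{equation}
Let $V=PS+QH$ and $\Theta=\max\{P,Q\}$. We fix constants $a,b\ge0$ such that
\begin{equation}\label{eq:ab}
V(x)\le a(f(x)-f^*)+b\qquad\text{for all }x .
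\end{equation}
This is not an extra assumption, as the following variant of \cite[Lemma 4]{HZP} shows.

\begin{lemma}\label{lem:var}
We have $S(x)+H(x)\le2L(f(x)-f^*+\sigma_f^*)$. Hence \eqref{eq:ab} holds with $a=2L\Theta$ and $b=2L\Theta\sigma_f^*$.
\end{lemma}
\begin{proof}
The variance decomposition gives $S+H\le\frac1{mn}\sum_{i,\ell}\|\nabla f_{i,\ell}\|^2$. Smoothness gives $\|\nabla f_{i,\ell}\|^2\le2L(f_{i,\ell}-f_{i,\ell}^*)$.
\end{proof}

Write $S_t,H_t,V_t$ for the expectations of $S(z_t),H(z_t),V(z_t)$, and define
\[
F_t=\E f(z_t)-f^*,\quad G_t=\E\|\nabla f(z_t)\|^2,\quad
\cL_t=\frac{L^2}m\sum_{k\in I_t}\|\x^k-\one z_t^\top\|_*^2,\quad
\Gamma=L^2\Big(\frac{\|\hat\x^0\|^2}n+\frac{\alpha_0^2H(z_0)}{\delta^2}\Big).
\]
All expectations are finite, since finitely many permutations are involved. Past epochs will be discounted using
\[
\theta=\frac m\tau=\frac{m\delta}{1+m\delta},\qquad q=e^{-\theta/2},\qquad \gamma_d=\Big(\theta+\frac1{(d+1)^2}\Big)q^d .
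\]
Since $\theta\le\min\{1,m\delta\}$, elementary estimates give
\begin{equation}\label{eq:elem}
\lambda^{m/2}\le q,\quad \frac1q\le2,\quad \sum_{d\ge0}q^d\le\frac3\theta,\quad
\sum_{d\ge0}\gamma_de^{\theta d/4}\le7,\quad
\frac1m\sum_{\ell=0}^{m-1}\lambda^\ell\le\min\Big\{1,\frac1{m\delta}\Big\}\le\frac{2\theta}{m\delta}.
\end{equation}
Note also that $L\eta_t\le\epsilon\theta$. Finally, set
\[
Z_{t,s}=\gamma_{t-s}L^2\alpha_s^2V_s+\epsilon L\eta_sq^{t-s}(G_s+\cL_s).
\]

The next lemma is the source of the improved rate.

\begin{lemma}\label{lem:noise}
For $k\in I_t$, we have $\|\mathbf N^k\|_*^2\lesssim P\sum_{s\le t}\gamma_{t-s}\alpha_s^2S_s$. The term $s=t$ may be omitted when $k=tm$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:noise}.
\end{proof}

\begin{lemma}\label{lem:drift}
For $k\in I_t$, we have $L^2\|\mathbf D^k\|_*^2\lesssim\epsilon L\sum_{s\le t}\eta_sq^{t-s}(G_s+\cL_s)$. The term $s=t$ may be omitted when $k=tm$.
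\end{lemma}
\begin{proof}
By \eqref{eq:Kbound} and \eqref{eq:elem}, the spectral norm of $K_{k,j}(W)$ is at most $2\alpha_sq^{t-s}$ for $j\in I_s$. The Cauchy--Schwarz inequality gives $\sum_{j\in I_s}\|\mathbf r^j\|_*\le m\sqrt{\cL_s}$. Therefore
\begin{equation}\label{eq:drift}
\|\mathbf D^k\|_*\lesssim\sum_{s\le t}\eta_sq^{t-s}\sqrt{G_s+\cL_s},
\end{equation}
and epoch $t$ does not contribute when $k=tm$. Now square, and apply the Cauchy--Schwarz inequality with $L\sum_{s\le t}\eta_sq^{t-s}\le3\epsilon$.
\end{proof}

\begin{lemma}\label{lem:het}
Let $Y^k=L^2(\|A_k(W)\x^0\|_*^2+\|\mathbf C^k\|_*^2)$. Then
\[
\frac1m\sum_{k\in I_t}Y^k\lesssim\frac{\theta q^t\,\Gamma}{m\delta}+\sum_{s\le t}Z_{t,s},\qquad
Y^{tm}\lesssim q^t\Gamma+\sum_{s<t}Z_{t,s}.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:het}.
\end{proof}

\begin{lemma}\label{lem:sum}
We have
\begin{equation}\label{eq:point}
L^2\|\hat\x^{tm}\|_*^2\lesssim q^t\Gamma+\sum_{s<t}Z_{t,s}.
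\end{equation}
Suppose further that $\epsilon$ is below a sufficiently small absolute constant, and that the weights $v_t>0$ satisfy $v_{t+1}\le e^{\theta/4}v_t$. Then, for every $T$,
\begin{equation}\label{eq:sum}
\sum_{t<T}v_t\cL_t\lesssim\frac{v_0\Gamma}{m\delta}+\sum_{t<T}v_t\big(L^2\alpha_t^2V_t+\epsilon^2G_t\big).
\end{equation}
\end{lemma}
\begin{proof}
Insert Lemmas \ref{lem:noise}--\ref{lem:het} into \eqref{eq:split}. At $k=tm$ this gives \eqref{eq:point}. Averaging over $k\in I_t$ and using $L\eta_sq^d\le\epsilon\gamma_d$ gives
\[
\cL_t\lesssim\frac{\gamma_t\Gamma}{m\delta}+\sum_{s\le t}\gamma_{t-s}\big(L^2\alpha_s^2V_s+\epsilon^2G_s+\epsilon^2\cL_s\big).
\]
Multiply by $v_t$ and sum over $t<T$. By \eqref{eq:elem}, $\sum_{t\ge s}v_t\gamma_{t-s}\le7v_s$. For small $\epsilon$, the term $\epsilon^2\sum_sv_s\cL_s$ is absorbed by the left side.
\end{proof}

\begin{lemma}\label{lem:descent}
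We have $\E\|z_{t+1}-z_t\|^2\le2\eta_t^2(G_t+\cL_t)$ and
\[
F_{t+1}\le F_t-\frac{\eta_t}2G_t+\frac{\eta_t}2\cL_t .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:avg} and $\sum_{j\in I_t}\boldsymbol\xi^j=0$, we have $z_{t+1}=z_t-\eta_t(\nabla f(z_t)+\bar r)$. Here $\bar r$ is the average of all rows of the matrices $\mathbf r^j$, $j\in I_t$, so $\E\|\bar r\|^2\le\cL_t$. This proves the first claim. Since $L\eta_t\le1$, smoothness yields $f(z_{t+1})\le f(z_t)-\frac{\eta_t}2\|\nabla f(z_t)\|^2+\frac{\eta_t}2\|\bar r\|^2$.
\end{proof}

\section{Main Results}\label{sec:main}

Below, $c_0\in(0,1/2]$ is a sufficiently small absolute constant. The upper bounds apply to all three methods, with $a,b$ as in \eqref{eq:ab}.

\subsection{General Nonconvex Case}

We measure stationarity both at the average iterates and at the agents' own iterates:
\[
\cM_T=\frac1T\sum_{t<T}\E\|\nabla f(z_t)\|^2,\qquad
\cM_T^{\rm loc}=\frac1{nmT}\sum_{k<mT}\sum_{i=1}^n\E\|\nabla f(x_i^k)\|^2 .
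\]
The criterion of \cite{HZP} is $\min_{t<T}\E\|\nabla f(z_t)\|^2$, which is at most $\cM_T$.

\begin{theorem}\label{thm:ncvx}
Let Assumptions \ref{as:W} and \ref{as:f} hold. If $\alpha_t=\alpha$ satisfies $\alpha L\tau\le c_0$ and $\alpha^3L^2amT\le c_0$, then
\begin{equation}\label{eq:thm1}
\cM_T+\cM_T^{\rm loc}\lesssim\frac1T\sum_{t<T}(G_t+\cL_t)\lesssim\frac{\Delta}{\alpha mT}+\alpha^2L^2b+\frac{\Gamma}{\delta mT}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix \ref{app:ncvx}.
\end{proof}

\begin{corollary}\label{cor:ncvx}
Let Assumptions \ref{as:W} and \ref{as:f} hold, and take $\alpha=(c_0/L)\min\{1/\tau,\,(2\Theta mT)^{-1/3}\}$. Then
\[
\cM_T+\cM_T^{\rm loc}\lesssim
\frac{L(\Delta+\sigma_f^*)\,\Theta^{1/3}}{(mT)^{2/3}}+\frac{L\Delta}{T}
+\frac{L(\Delta+\sigma_f^*)+L^2\|\hat\x^0\|^2/n}{(1-\lambda)\,mT}.
\]
For GT-RR$^+$ this holds with $\Theta=R$.
\end{corollary}
\begin{proof}
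Apply Theorem \ref{thm:ncvx} with the constants of Lemma \ref{lem:var}. Since $\alpha L\le\delta$, we have $\Gamma\le L^2\|\hat\x^0\|^2/n+2L(\Delta+\sigma_f^*)$.
\end{proof}

For GT-RR$^+$, the spectral gap appears explicitly only in a term of order $1/(mT)$. If the variance is bounded, the heterogeneity also leaves the leading term.

\begin{corollary}\label{cor:bv}
Suppose in addition that $S(x)\le\sigma^2$ for all $x$, that $\hat\x^0=0$, and that $\Delta,\sigma>0$. Let
\[
\alpha_\star=\Big(\frac{\Delta}{L^2\sigma^2RmT}\Big)^{1/3}.
\]
Then GT-RR$^+$ with $\alpha=c_0\min\{1/(L\tau),\alpha_\star\}$ satisfies
\[
\cM_T+\cM_T^{\rm loc}\lesssim\frac{(L\Delta\sigma)^{2/3}R^{1/3}}{(mT)^{2/3}}+\frac{L\Delta\tau}{mT}+\frac{H(z_0)}{\delta mT}.
\]
Here $\Delta$ may be any upper bound on $f(z_0)-f^*$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:ncvx} with $a=0$, $b=R\sigma^2$ and $\Gamma\le H(z_0)$.
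\end{proof}

\begin{remark}
For the original algorithms, $\Theta\lesssim m/\delta$ when $m\ge1/\delta$ (GT-RR) or $m\ge1/\sqrt\delta$ (ED-RR). The factor improves to $\Theta\lesssim m/n$ when $m\ge\max\{n/\delta,\sqrt{n/\delta^3}\}$ (GT-RR) or $m\ge n/\delta$ (ED-RR).

Sampling with replacement has the leading term $(nmT)^{-1/2}$ \cite{AY}. The first term in \eqref{eq:shape} falls below it when $T\ge n^3\Theta^2/m$. Passing from $\Theta=m/\delta$ to $\Theta=m/n$ lowers this threshold from $mn^3/\delta^2$ to $mn$.
\end{remark}

\subsection{PL Condition Case}

The next result bounds the last iterates of the agents. It covers constant and decreasing stepsizes and has no logarithmic factor.

\begin{theorem}\label{thm:PL}
Let Assumptions \ref{as:W}--\ref{as:PL} hold. Suppose that $\alpha_0L\tau\le c_0$, $\alpha_0^2L^2a\le c_0\mu$ and
\begin{equation}\label{eq:slow}
(1-\mu m\alpha_t/8)\,\alpha_t^2\le\alpha_{t+1}^2\le\alpha_t^2\qquad\text{for all }t .
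\end{equation}
Then, for every $T$,
\[
\frac1n\sum_{i=1}^n\E f(x_i^{mT})-f^*\lesssim
\Big(\Delta+\frac\Gamma L\Big)\prod_{t<T}\Big(1-\frac{\mu m\alpha_t}4\Big)+\frac{L^2b\,\alpha_T^2}{\mu}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:PL}.
\end{proof}

\begin{corollary}\label{cor:PL}
Let Assumptions \ref{as:W}--\ref{as:PL} hold and put $\kappa=L/\mu$. A constant stepsize with $\alpha L\le c_0/(\tau+\sqrt{2\kappa\Theta})$ gives linear convergence to an error of order $\kappa L^2\sigma_f^*\Theta\alpha^2$. If $\alpha_t=\vartheta/[\mu m(t+T_0)]$ with $\vartheta\ge16$ and $T_0\ge\vartheta\kappa(\tau+\sqrt{2\kappa\Theta})/(c_0m)$, then
\[
\frac1n\sum_{i=1}^n\E f(x_i^{mT})-f^*\lesssim
\Big(\Delta+\frac\Gamma L\Big)\Big(\frac{T_0}{T+T_0}\Big)^{\vartheta/4}+\frac{\vartheta^2\kappa^3\sigma_f^*\,\Theta}{m^2(T+T_0)^2}.
\]
For GT-RR$^+$ this holds with $\Theta=R$.
\end{corollary}
\begin{proof}
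Use Theorem \ref{thm:PL} and Lemma \ref{lem:var}. For the decreasing stepsize, $\alpha_{t+1}^2/\alpha_t^2\ge1-2/(t+T_0)$, which gives \eqref{eq:slow}. The product is at most $\exp(-\frac\vartheta4\sum_{t<T}\frac1{t+T_0})\le(T_0/(T+T_0))^{\vartheta/4}$.
\end{proof}

The corresponding bounds in \cite[Theorem 3]{HZP} have $m/(1-\lambda)$ in place of $\Theta$.

\subsection{Lower Bounds}

We call $W$ \emph{lazy} if $w_{ii}\ge1/2$ for all $i$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_1>0$ with the following property. Let $W$ be lazy and satisfy Assumption \ref{as:W}. Let $m\ge2$ and $L,\Delta,\sigma>0$, and let $T$ be such that
\begin{equation}\label{eq:regime}
\frac1{c_1mT}\le\alpha_\star L\le\frac{c_1}\tau ,
\end{equation}
with $\alpha_\star$ as in Corollary \ref{cor:bv}. Consider GT-RR$^+$ or GT-RR with any constant stepsize $\alpha>0$.
\begin{itemize}
\item[(a)] There is an instance with $p=1$ that satisfies Assumption \ref{as:f}, $\hat\x^0=0$, $f(z_0)-f^*\le\Delta$, $S\le\sigma^2$ and $H\equiv0$, for which
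\[
\cM_T^{\rm loc}\gtrsim\frac{(L\Delta\sigma)^{2/3}R^{1/3}}{(mT)^{2/3}} .
\]
\item[(b)] If $R_1=\dots=R_n$, there is such an instance for which $\cM_T$ obeys the same lower bound.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix \ref{app:lower}.
\end{proof}

\begin{remark}
Condition \eqref{eq:regime} holds for all large $T$. It says that the first term in Corollary \ref{cor:bv} dominates the second and is small compared with $L\Delta$. In this range, Corollary \ref{cor:bv} and Theorem \ref{thm:lower} determine the worst-case error of optimally tuned GT-RR$^+$ on this class, up to an absolute constant. In particular, linear speedup occurs exactly when $R\lesssim m/n$. Part (b) covers rings, tori and hypercubes with uniform weights. The theorem concerns these two algorithms and the averaged criteria; it is not an oracle lower bound.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{The Size of $R$}

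Part (ii) of the next proposition is a standard type of return estimate; see \cite{LOG}. We include a proof.

\begin{proposition}\label{prop:R}
Let Assumption \ref{as:W} hold.
\begin{itemize}
\item[(i)] We have $m/n\le R\le\min\{m,\ m/n+\lambda/\delta\}$.
\item[(ii)] If every nonzero off-diagonal entry of $W$ is at least $\underline w$, then $R\le\max\{8m/n,\ 4\sqrt{m/\underline w}\}$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (i) follows from $1/n\le(W^r)_{ii}\le\min\{1,\,1/n+\lambda^r\}$.

For (ii), let $M=I+m(I-W)$. Since $\sum_{r=1}^m\nu^r\le2m/(1+m(1-\nu))$ on $[0,1]$,
\[
R_i\le2m\,e_i^\top M^{-1}e_i=\frac{2m}{\min\{u^\top Mu:\ u_i=1\}} .
\]
Let $u_i=1$. If all $u_j\ge1/2$, then $u^\top Mu\ge n/4$. Otherwise, take a shortest path of positive weights from $i$ to the set $\{j:u_j<1/2\}$, and let $d\ge1$ be its length. Its first $d$ nodes give $\|u\|^2\ge d/4$. Its edges give $u^\top(I-W)u=\sum_{j<j'}w_{jj'}(u_j-u_{j'})^2\ge\underline w/(4d)$. Hence $u^\top Mu\ge d/4+m\underline w/(4d)\ge\sqrt{m\underline w}/2$.
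\end{proof}

On any connected graph of bounded degree with lazy Metropolis weights, $\underline w$ is bounded below. The leading terms for GT-RR$^+$ are then
\[
O\Big(\frac1{(nm)^{1/3}T^{2/3}}+\frac1{m^{1/2}T^{2/3}}\Big)\quad\text{(nonconvex)},\qquad
O\Big(\frac1{nmT^2}+\frac1{m^{3/2}T^2}\Big)\quad\text{(PL)} .
\]
On a ring with $m\ge n^2$, these are smaller than the rates of \cite{HZP} by factors of order $n$ and $n^3$. On an expander, $R\lesssim m/n+1$ by part (i).

\subsection{The Effect of Restarting}

The weight $Q$ in \eqref{eq:PQ} has order $\delta^{-2}$ when $m=1$. This order is attained.

\begin{proposition}\label{prop:restart}
Let $m=1$, $n=2$, $\lambda\in[1/2,1)$, and
\[
W=\frac12\begin{pmatrix}1+\lambda&1-\lambda\\1-\lambda&1+\lambda\end{pmatrix},\qquad
f_1(x)=\tfrac34x^2+x,\qquad f_2(x)=\tfrac14x^2-x .
\]
For every constant stepsize $0<\alpha\le\delta$, GT-RR and ED-RR have a fixed point $(x_1,x_2)=(-z,3z)$ with $\alpha/(7\delta)\le f'(z)=z\le\alpha/(2\delta)$.
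\end{proposition}
\begin{proof}
For $m=1$, both methods read $\x^+=W(\x-\alpha\g)$. In the coordinates $z=(x_1+x_2)/2$ and $d=(x_1-x_2)/2$, this is
\[
z^+=z-\alpha(z+d/2),\qquad d^+=\lambda\big(d-\alpha(z/2+d+1)\big).
\]
The fixed point is $d=-2z$ with $z=2\lambda\alpha/(4\delta+3\lambda\alpha)$, and $f(x)=x^2/2$.
\end{proof}

\begin{remark}
Here $L=3/2$ and $\sigma_f^*=2/3$. For large $T$, the stepsize prescribed in \cite[Theorem 1]{HZP} has order $(\delta/T)^{1/3}$. Started at the fixed point, both methods then have $|f'(z_t)|^2\gtrsim\delta^{-4/3}T^{-2/3}$ for all $t$. Corollaries 1 and 2 of \cite{HZP} would give $O(\delta^{-1/3}T^{-2/3})$ with an absolute constant, so they fail for small $\delta$. The analysis there identifies the error state at the end of an epoch with the one at the start of the next \cite[Remark 4]{HZP}, which is not valid after a restart. Our proofs do not rely on that analysis. These references are to the arXiv version.
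\end{remark}

\section{Conclusions}\label{sec:con}

For gradient tracking with reshuffling and no restarts, the network enters the leading error term through the number of returns of a random walk during one epoch. The resulting rates have a leading term that is bounded independently of the spectral gap, and they give linear speedup for large local datasets. The nonconvex rate is tight for constant stepsizes. We have not shown that the bound for ED-RR is tight. As in \cite{HZP}, our upper bounds need $\alpha\lesssim1/(mL)$; larger stepsizes remain open.

\appendices
\section{Proofs}

By the AM--GM inequality, $N\nu^{(N-1)/2}\le\sum_{r=0}^{N-1}\nu^r$. Hence
\begin{equation}\label{eq:amgm}
N(1-\nu)\nu^{(N-1)/2}\le1\qquad\text{for }\nu\in[0,1],\ N=1,2,\dots
\end{equation}
We write $\rho(\nu)=\sum_{r=1}^m\nu^r$, so that $R_i=e_i^\top\rho(W)e_i$.

\subsection{Proof of Lemma \ref{lem:form}}\label{app:form}

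The eigenvalue $1$ is simple, and its component is given by \eqref{eq:avg}. Fix another eigenvalue $\nu$ and project onto a corresponding eigenvector.

For the tracking methods, induction gives
\[
y^l=g^l-(1-\nu)\sum_j\nu^{l-1-j}g^j,\qquad x^k=\nu^kx^0-\sum_{l<k}\alpha_{(l)}\nu^{k-l}y^l .
\]
In the first sum, $j$ runs from the latest initialization of the tracker to $l-1$. Substitution gives (i). With $r=k-j$, we have $0\le\beta_{k,j}\le(r-1)\alpha_{(j)}$. By \eqref{eq:amgm} with $N=r-1$ (the case $r=1$ being trivial), $K_{k,j}$ is a difference of two numbers in $[0,\alpha_{(j)}\nu^{r/2}]$. This proves \eqref{eq:Kbound}.

For ED-RR, $\omega^2=\nu(2\omega-1)$. Thus $\varphi_0=1$, $\varphi_1=\nu$ and $\varphi_{r+1}=\nu(2\varphi_r-\varphi_{r-1})$. Induction in \eqref{eq:ED} gives
\[
x^{sm+\ell}=\varphi_\ell x^{sm}-\alpha_s\sum_{j=sm}^{sm+\ell-1}\varphi_{sm+\ell-j}\,g^j,\qquad0\le\ell\le m .
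\]
Composing these maps over the epochs gives (ii). Finally, $|\omega|=\sqrt\nu$ gives \eqref{eq:Kbound}.

\subsection{Proof of Lemma \ref{lem:noise}}\label{app:noise}

\textbf{Step 1: One permutation.} Let $X_1,\dots,X_m\in\R^p$ sum to zero, and put $\bar\sigma^2=\frac1m\sum_j\|X_j\|^2$. Let $\pi$ be a uniform permutation. For $m\ge2$ and $j\ne j'$, we have $\E\langle X_{\pi_j},X_{\pi_{j'}}\rangle=-\bar\sigma^2/(m-1)$. So, for any $u_1,\dots,u_m\in\R^n$,
\[
\E\Big\|\sum_ju_jX_{\pi_j}^\top\Big\|^2=\frac{\bar\sigma^2}{m-1}\Big(m\sum_j\|u_j\|^2-\Big\|\sum_ju_j\Big\|^2\Big)\le2\bar\sigma^2\sum_j\|u_j\|^2 .
\]
The left side vanishes if $m=1$. It is unchanged when a common vector is subtracted from all $u_j$.

Set $K_{k,j}=0$ for $j\ge k$. Then $\mathbf N^k$ is the sum over $i$ and $s\le t$ of the blocks $\sum_{j\in I_s}K_{k,j}(W)e_i(\xi_i^j)^\top$. Given the permutations of the epochs before $s$, the point $z_s$ is fixed, and the $n$ blocks of epoch $s$ are independent with mean zero. All blocks are therefore orthogonal in mean square, and
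\[
\|\mathbf N^k\|_*^2\le2\sum_{s\le t}S_s\max_iJ_{i,s},\qquad
J_{i,s}:=\min_{u\in\R^n}\sum_{j\in I_s}\|K_{k,j}(W)e_i-u\|^2 .
\]
If $k=tm$, then $J_{i,t}=0$. It remains to prove $J_{i,s}\lesssim P\alpha_s^2\gamma_d$, where $d=t-s$.

\textbf{Step 2: Tracking methods, $d\le2$.} Take $u=0$. The lags $k-j\ge1$ are distinct and number at most $m$. So \eqref{eq:Kbound} gives $\sum_{j\in I_s}K_{k,j}(\nu)^2\le\alpha_s^2\rho(\nu)$ at every eigenvalue. Hence $J_{i,s}\le\alpha_s^2R_i$, while $\gamma_d\ge1/(9e)$.

\textbf{Step 3: Tracking methods, $d\ge3$.} The eigenvalue $1$ does not contribute. Let $\nu\le\lambda$, let $j,j+1\in I_s$, and put $r=k-j$. For both methods, $\beta_{k,j}=\beta_{k,j+1}+\alpha_s$. Therefore
\[
K_{k,j+1}-K_{k,j}=2\alpha_s(1-\nu)\nu^{r-1}-(1-\nu)^2\nu^{r-2}\beta_{k,j+1}.
\]
We have $\beta_{k,j+1}\le(r-2)\alpha_s$. By \eqref{eq:amgm} with $N=r-2$, both terms lie in $[0,2\alpha_s(1-\nu)\nu^{(r-1)/2}]$. Also $r-1\ge(d-1)m$. With $j^*$ the last step of $I_s$, it follows that
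\begin{align*}
\sum_{j\in I_s}(K_{k,j}-K_{k,j^*})^2&\le4\alpha_s^2m^3(1-\nu)^2\nu^{(d-1)m}\\
&=4\alpha_s^2\cdot m\nu^m\cdot\big[m^2(1-\nu)^2\nu^{(d-2)m/2}\big]\cdot\nu^{(d-2)m/2}.
\end{align*}
Here $m\nu^m\le\rho(\nu)$, and the last factor is at most $q^{d-2}$. The bracket is at most $\sup_{y\ge0}y^2e^{-(d-2)y/2}\le3/(d-2)^2$. So the sum is $\lesssim\alpha_s^2\rho(\nu)\gamma_d$. Taking $u=K_{k,j^*}(W)e_i$ and expanding $e_i$ in the eigenbasis gives $J_{i,s}\lesssim\alpha_s^2R_i\gamma_d$.

\textbf{Step 4: ED-RR.} Take $u=0$. The eigenvalue $1$ contributes at most $\alpha_s^2m/n$ if $d=0$, and nothing otherwise. By \eqref{eq:Kbound} and \eqref{eq:elem}, the other eigenvalues together contribute at most
\[
\alpha_s^2\lambda^{\max\{d-1,0\}m}\min\{m,1/\delta\}\le4\alpha_s^2\theta q^d/\delta .
\]
Hence $J_{i,s}\le4P\alpha_s^2\gamma_d$.

\subsection{Proof of Lemma \ref{lem:het}}\label{app:het}

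We have $\|A_k(W)\x^0\|_*^2\le\lambda^k\|\hat\x^0\|^2/n$ and $\lambda^k\le q^t\lambda^\ell$. By \eqref{eq:elem}, the average of $\lambda^k$ over $I_t$ is at most $2\theta q^t/(m\delta)$. This settles the initial term. For $\mathbf C^k$ we use $\|\hat\h_s\|_*^2=H_s$ and the bound $N\lambda^N\le\lambda^{N/2}/\delta$, which follows from \eqref{eq:amgm}.

\textbf{GT-RR$^+$.} Suppose that the input is zero before step $sm$ and equal to $\mathbf a$ from then on. The tracker is then $W^{l-sm}\mathbf a$ at every step $l\ge sm$. By linearity, with $\hat\h_{-1}=0$,
\[
\mathbf C^k=\sum_{s\le t}\Big(\sum_{sm\le l<k}\alpha_{(l)}\Big)W^{k-sm}(\hat\h_s-\hat\h_{s-1}).
\]
The term $s=0$ has norm at most $\alpha_0\lambda^{k/2}\sqrt{H_0}/\delta$, and it is treated like the initial term. For $s\ge1$, smoothness and Lemma \ref{lem:descent} bound the norm of the $s$th term by
\[
\frac{\alpha_0L}\delta\,q^{t-s}\eta_{s-1}\sqrt{2(G_{s-1}+\cL_{s-1})}.
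\]
Since $\alpha_0L/\delta\le1$, these terms sum to at most a constant times the right side of \eqref{eq:drift}, restricted to epochs before $t$. We conclude as in Lemma \ref{lem:drift}.

\textbf{GT-RR.} An input equal to $\hat\h_s$ throughout epoch $s$ gives the tracker $W^{l-sm}\hat\h_s$ for $l\in I_s$. Thus
\[
\mathbf C^k=\ell\alpha_tW^\ell\hat\h_t+\sum_{s<t}m\alpha_sW^{k-sm}\hat\h_s .
\]
The first term vanishes for $\ell=0$. Its squared norm is at most $\alpha_t^2H_t\lambda^\ell/\delta^2$, whose average over $\ell$ is at most $2Q\alpha_t^2H_t$. The second term has norm at most $m\lambda^{m/2}\sum_{s<t}q^{t-s}\alpha_s\sqrt{H_s}$. By the Cauchy--Schwarz inequality, its square is at most
\[
3\tau^2\lambda^m\sum_{s<t}\theta q^{t-s}\alpha_s^2H_s .
\]
Finally, $\tau^2\lambda^m\le(1+m\delta)^2e^{-m\delta}/\delta^2\le4Q$, because $(1+y)^3e^{-y}\le4$ for $y\ge0$.

\textbf{ED-RR.} Fix $\nu\le\lambda$. Since $\omega/(1-\omega)=\mathrm{i}\sqrt{\nu/(1-\nu)}$,
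\[
\Sigma_\ell:=\sum_{r=1}^\ell\varphi_r=\sqrt{\frac\nu{1-\nu}}\,\operatorname{Im}\omega^\ell,\qquad
\Sigma_\ell^2\le\frac{\nu^\ell-\varphi_\ell^2}\delta\le\frac{\lambda^\ell(1-\varphi_\ell^2)}\delta .
\]
Let $h_s$ be the component of $\hat\h_s$ along the eigenvector. The component of $\mathbf C^k$ is
\[
\alpha_t\Sigma_\ell h_t+\varphi_\ell\Sigma_m\sum_{s<t}\varphi_m^{t-s-1}\alpha_sh_s .
\]
The first term vanishes for $\ell=0$, and the average of $\Sigma_\ell^2$ over $\ell$ is at most $1/(m\delta^2)=Q$. By the Cauchy--Schwarz inequality, the squared norm of the second term is at most
\[
\frac{\Sigma_m^2}{1-|\varphi_m|}\sum_{s<t}|\varphi_m|^{t-s-1}\alpha_s^2\|h_s\|^2\le4Q\sum_{s<t}\theta q^{t-s}\alpha_s^2\|h_s\|^2 .
\]
Here we used $|\varphi_m|\le q$ and $\Sigma_m^2/(1-|\varphi_m|)\le2\lambda^m/\delta\le2/[\delta(1+m\delta)]=2\theta Q$. Summing over the eigenvectors and taking expectations completes the proof.

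\subsection{Proof of Theorem \ref{thm:ncvx}}\label{app:ncvx}

Smoothness gives $\cM_T^{\rm loc}\le\frac2T\sum_{t<T}(G_t+\cL_t)$, which proves the first inequality. Put
\[
\eta=m\alpha,\qquad F_{\max}=\max_{t\le T}F_t,\qquad B=\Delta+\eta\Big(\frac\Gamma{m\delta}+\alpha^2L^2bT\Big).
\]
Apply \eqref{eq:sum} with $v_t=\eta$, and use $V_t\le aF_{\max}+b$. Since $\eta\alpha^2L^2aT\le c_0$, we obtain for every $T'\le T$
\begin{equation}\label{eq:a}
\eta\sum_{t<T'}\cL_t\le C\Big(B+c_0F_{\max}+c_0^2\,\eta\sum_{t<T'}G_t\Big),
\end{equation}
where $C$ is absolute and does not depend on $c_0$. Sum Lemma \ref{lem:descent} over $t<T'$ and insert \eqref{eq:a}. If $Cc_0\le1/2$, then
\[
F_{T'}+\frac\eta4\sum_{t<T'}G_t\le(1+C)B+\frac14F_{\max}.
\]
Maximizing over $T'$ gives $F_{\max}\lesssim B$. Taking $T'=T$ then gives $\eta\sum_{t<T}G_t\lesssim B$, and \eqref{eq:a} gives $\eta\sum_{t<T}\cL_t\lesssim B$. Division by $\eta T$ yields \eqref{eq:thm1}.

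\subsection{Proof of Theorem \ref{thm:PL}}\label{app:PL}

\textbf{Step 1: Weights.} Let $u_0=1$, $u_{t+1}=u_t/(1-\mu\eta_t/4)$ and $v_t=u_{t+1}\eta_t$. Since $\mu\eta_t\le\theta/2$, we have $u_{t+1}\le e^{\theta/4}u_t$. Consequently $v_{t+1}\le e^{\theta/4}v_t$ and $v_0\le2m\alpha_0$. Condition \eqref{eq:slow} gives
\[
u_{t+1}\alpha_{t+1}^2-u_t\alpha_t^2\ge\frac\mu8v_t\alpha_t^2 .
\]
Therefore $\sum_{t<T}v_t\alpha_t^2\le8u_T\alpha_T^2/\mu$, and $B_T:=\Delta+\Gamma/L+L^2b\,u_T\alpha_T^2/\mu$ is nondecreasing in $T$.

\textbf{Step 2: The average iterate.} Multiply Lemma \ref{lem:descent} by $u_{t+1}=u_t+\mu v_t/4$ and use $2\mu F_t\le G_t$. Summation gives
\[
u_TF_T+\frac38\sum_{t<T}v_tG_t\le\Delta+\frac12\sum_{t<T}v_t\cL_t .
\]
The stepsize conditions imply $L^2\alpha_t^2V_t\le c_0G_t/2+L^2\alpha_t^2b$ and $v_0/(m\delta)\le2/L$. So \eqref{eq:sum} yields $\sum_{t<T}v_t\cL_t\lesssim B_T+c_0\sum_{t<T}v_tG_t$. For small $c_0$ we conclude that, for every $T$,
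\begin{equation}\label{eq:b}
u_TF_T+\sum_{t<T}v_t(G_t+\cL_t)\lesssim B_T .
\end{equation}

\textbf{Step 3: The agents' iterates.} By \eqref{eq:point},
\[
L\|\hat\x^{mT}\|_*^2\lesssim\frac{q^T\Gamma}L+\sum_{s<T}\gamma_{T-s}L\alpha_s^2V_s+\sum_{s<T}q^{T-s}\eta_s(G_s+\cL_s).
\]
Since $q^{T-s}\le u_s/u_T$, the first and third terms are $\lesssim B_T/u_T$ by \eqref{eq:b}. For the second term, $\mu\le L$ and \eqref{eq:b} give
\[
L\alpha_s^2V_s\le F_s+L\alpha_s^2b\lesssim B_s/u_s\le e^{\theta(T-s)/4}B_T/u_T .
\]
So it is also $\lesssim B_T/u_T$ by \eqref{eq:elem}. Smoothness and $\|\nabla f(z)\|^2\le2L(f(z)-f^*)$ imply $f(x)-f^*\le2(f(z)-f^*)+L\|x-z\|^2$. Hence
\[
\frac1n\sum_i\E f(x_i^{mT})-f^*\le2F_T+L\|\hat\x^{mT}\|_*^2\lesssim B_T/u_T,
\]
which is the claim.

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We take $c_1\le c_0$. The target value equals both $\Delta/(\alpha_\star mT)$ and $\alpha_\star^2L^2\sigma^2R$.

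\textbf{Step 1: Small stepsizes.} Suppose $\alpha\le\alpha_\star$. Let all $f_{i,\ell}(x)=\mu x^2/2$ with $\mu=1/(2\alpha_\star mT)\le L$, and start all agents at $x^0=\sqrt{2\Delta/\mu}$. Every agent performs gradient descent, so $x_i^k=(1-\alpha\mu)^kx^0\ge x^0/2$ for $k\le mT$. Both criteria are at least $\mu\Delta/2=\Delta/(4\alpha_\star mT)$.

\textbf{Step 2: The instance for larger stepsizes.} Suppose $\alpha>\alpha_\star$. Put $L'=L\alpha_\star/\alpha<L$ and $\varsigma=\alpha\sigma\sqrt R$. The target value is $(L'\varsigma)^2$. Condition \eqref{eq:regime} reads
\[
\epsilon=\alpha L'\tau\le c_1,\qquad \alpha L'mT\ge1/c_1 .
\]
Let $\chi_1,\dots,\chi_m$ consist of $\lfloor m/2\rfloor$ entries $+1$, as many entries $-1$, and one zero if $m$ is odd. Define
\[
f_{i,\ell}(x)=\Phi(x)+\sigma_i\chi_\ell x,\qquad \Phi(x)=\frac{L'}8(3x^2+x|x|),\qquad \x^0=0 .
\]
The numbers $\sigma_i\ge0$ satisfy $\frac1n\sum_i\sigma_i^2=\sigma^2$ and are chosen below. The derivative $\Phi'(x)=\frac{L'}4(3x+|x|)$ has slopes $L'/2$ and $L'$. Hence the instance has all the required properties, and $f=\Phi$ is $L'/2$-strongly convex with minimizer $0$.

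The upper bounds apply with smoothness constant $L'$, with $a=0$ and $b=R\sigma^2$, and with zero initial gap and $\Gamma=0$. Since $\hat\h_s=0$, equation \eqref{eq:split} reads $\x^k=\one z_t-\mathbf N^k-\mathbf D^k$. Lemma \ref{lem:drift} together with \eqref{eq:thm1}, and separately \eqref{eq:b}, give
\begin{equation}\label{eq:c}
\frac1{mT}\sum_{k<mT}\|\mathbf D^k\|_*^2\lesssim c_1^2\varsigma^2,\qquad \E z_T^2\lesssim\varsigma^2 .
\end{equation}

\textbf{Step 3: The kernel is large.} Call $k=tm+\ell$ \emph{good} if $m/4\le\ell\le m/2$. Each epoch has at least $(m-1)/4\ge m/8$ good steps. For $tm\le j<k$, Lemma \ref{lem:form} gives
\[
K_{k,j}(\nu)=\alpha\psi_{k-j}(\nu),\qquad\psi_r(\nu)=\nu^{r-1}\big(1-r(1-\nu)\big),
\]
including at $\nu=1$. Let $k$ be good and put $U_i=\sum_{r=1}^\ell\|\psi_r(W)e_i\|^2$.

If $r(1-\nu)\le1/2$, then $\psi_r(\nu)\ge1/4$. For $\nu\ge1/2$, the number of such $r\le\ell$ is at least $\frac14\min\{m,1/(1-\nu)\}\ge\rho(\nu)/4$. For $\nu<1/2$ we have $\rho(\nu)\le1$. Thus $\rho(\nu)\le1+64\sum_{r\le\ell}\psi_r(\nu)^2$ on $[0,1]$, and so $R_i\le1+64U_i$. Laziness gives $U_i\ge\|We_i\|^2\ge1/4$. Therefore
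\begin{equation}\label{eq:U}
U_i\ge R_i/68 .
\end{equation}

\textbf{Step 4: Random swaps.} Fix a good $k$. Pair each step $j\in[tm,k)$ with the step $j+\ell$, which lies in $I_t$ and is at least $k$. Generate each agent's permutation for epoch $t$ by drawing a uniform one and then swapping the entries of each pair with probability $1/2$, independently. The result is again uniform.

Let $\mathcal G$ be generated by the earlier epochs and by the permutations before swapping. Then $z_t$ is $\mathcal G$-measurable, and
\begin{equation}\label{eq:swap}
\mathbf N^k=\mathbf N_0+\alpha\sum_{i=1}^n\sum_{r=1}^\ell\varepsilon_{i,r}\,\sigma_id_{i,r}\,\psi_r(W)e_i .
\end{equation}
Here $\mathbf N_0$ and the $d_{i,r}$ are $\mathcal G$-measurable, and the $\varepsilon_{i,r}$ are independent uniform signs, independent of $\mathcal G$. Each $d_{i,r}$ is half the difference of the two values of $\chi$ in a pair. So $|d_{i,r}|\le1$ and
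\[
\E d_{i,r}^2=\frac{1}{2(m-1)}\sum_{l=1}^m\chi_l^2\ge\frac12 .
\]

\textbf{Step 5: Part (a).} Choose $i^*$ with $R_{i^*}=R$. Set $\sigma_{i^*}^2=n\sigma^2$ and all other $\sigma_i=0$. For good $k$, the conditional variance in \eqref{eq:swap} and the bound \eqref{eq:U} give
\[
\|\one z_t-\mathbf N^k\|_*^2\ge\alpha^2\sigma^2U_{i^*}/2\ge\varsigma^2/136 .
\]
Now $\|\x^k\|_*^2\ge\frac12\|\one z_t-\mathbf N^k\|_*^2-\|\mathbf D^k\|_*^2$. Averaging over $k$ and using \eqref{eq:c} with $c_1$ small gives $\frac1{mT}\sum_k\|\x^k\|_*^2\gtrsim\varsigma^2$. Since $|\Phi'(x)|\ge L'|x|/2$, we obtain $\cM_T^{\rm loc}\gtrsim(L'\varsigma)^2$.

\textbf{Step 6: Part (b).} Set all $\sigma_i=\sigma$. We use Khintchine's inequality $\E|\sum_j\varepsilon_jy_j|\ge(\frac12\sum_jy_j^2)^{1/2}$ for real $y_j$ and independent uniform signs \cite{Szarek}. By symmetry, adding a constant inside the absolute value cannot decrease the left side. For good $k$, \eqref{eq:swap} therefore gives
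\[
\E|N_i^k|\ge\frac{\alpha\sigma}{\sqrt2}\,\E\sqrt{\Xi_i},\qquad \Xi_i=\sum_{i'=1}^n\sum_{r=1}^\ell d_{i',r}^2\,(\psi_r(W))_{ii'}^2 .
\]
As $W$ is symmetric, $\Xi_i\le U_i$ and $\E\Xi_i\ge U_i/2$. Hence $\E\sqrt{\Xi_i}\ge\E\Xi_i/\sqrt{U_i}\ge\sqrt{U_i}/2$. Since all $R_i$ equal $R$, it follows from \eqref{eq:U} that
\begin{equation}\label{eq:d}
\frac1{nmT}\sum_{k<mT}\sum_i\E|N_i^k|\ge c_2\varsigma
\end{equation}
for an absolute constant $c_2>0$.

The linear parts of the $f_{i,\ell}$ cancel over each epoch. So \eqref{eq:avg} gives $-z_T=\frac\alpha n\sum_{k<mT}\sum_i\Phi'(x_i^k)$. The Lipschitz bound on $\Phi'$ and $\E N_i^k=0$ yield
\[
\E\Phi'(x_i^k)\ge\E\Phi'(-N_i^k)-L'\E|z_t|-L'\E|D_i^k|=L'\Big(\frac14\E|N_i^k|-\E|z_t|-\E|D_i^k|\Big).
\]
Average over $i$ and $k$, and apply \eqref{eq:c} and \eqref{eq:d}. With absolute constants $C,C'$,
\[
\frac1T\sum_{t<T}\E|z_t|\ge\frac{c_2\varsigma}4-Cc_1\varsigma-\frac{\E|z_T|}{\alpha L'mT}\ge\Big(\frac{c_2}4-C'c_1\Big)\varsigma .
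\]
For small $c_1$, the right side is at least $c_2\varsigma/8$. Jensen's inequality and $|\Phi'(x)|\ge L'|x|/2$ give $\cM_T\gtrsim(L'\varsigma)^2$, which completes the proof.

\end{document}
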